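# The finite field Kakeya theorem from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Kakeya set in $\mathbb F_q^n$ has at least $\binom{q+n-1}{n}\ge q^n/n!$ points by counting the roots of one explicit polynomial in one variable. The polynomial is a determinant that vanishes whenever two lines meet. The proof is direct and needs no lemmas. It uses neither a polynomial vanishing on the set nor the Schwartz–Zippel lemma. The same determinant, enlarged, gives a short proof of the sharp density bound of Bukh and Chao, and of the Kakeya maximal inequality.

## 1. Introduction

Let $\mathbb F$ be the field with $q$ elements and let $n\ge2$. A set $K\subseteq\mathbb F^n$ is a *Kakeya set* if it contains a line in every direction. Wolff [W] asked whether such a set must have at least $C_nq^n$ points. Dvir [D], with an improvement due to Alon and Tao, showed that it must. Their argument gives the following bound.

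**Theorem 1.** *Every Kakeya set $K\subseteq\mathbb F^n$ satisfies*
$$|K|\ge\binom{q+n-1}{n}\ge\frac{q^n}{n!}.$$

**Previous work.** The Dvir–Alon–Tao argument is the simplest earlier proof that I know. Dhar and Dvir [DD] reformulated the method in terms of matrix rank. Longer arguments give better constants:

- Saraf and Sudan [SS] obtained $c^nq^n$ for an absolute constant $c>0$.
- Dvir, Kopparty, Saraf and Sudan [DKSS] obtained $(2-1/q)^{-n}q^n$.
- Bukh and Chao [BC] obtained $(2-1/q)^{-(n-1)}q^n$. Constructions in [SS] show that this is asymptotically sharp as $q\to\infty$.

Ellenberg, Oberlin and Tao [EOT] proved the stronger Kakeya maximal inequality. Dhar [Dh] gave a simpler proof of it, with constant $(2-1/q)^n$.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2, which is complete in itself. Section 3 compares it with the standard proof. The remaining sections show that the simplification loses no strength. Section 4 obtains the Bukh–Chao bound and the maximal inequality, and Section 5 obtains Dvir's theorem on sets that contain only parts of lines. To my knowledge these proofs are new.

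**Notation.** Put $d=n-1$ and write points as $(t,x)\in\mathbb F\times\mathbb F^d$. A line in direction $(1,v)$ is the graph of a map $\ell(t)=b+tv$, and we call $v\in\mathbb F^d$ its *slope*. For $a\in\mathbb F$, let $K_a$ be the set of points of $K$ with $t=a$. We write $\mathbb N=\{0,1,2,\dots\}$, and $|\alpha|=\alpha_1+\dots+\alpha_d$ for $\alpha\in\mathbb N^d$.

## 2. Proof of Theorem 1

List the elements of $\mathbb F$ as $c_0,\dots,c_{q-1}$, and let $A=\{\alpha\in\mathbb N^d:|\alpha|<q\}$. For each $\alpha\in A$ choose a line $\ell_\alpha$ in $K$ with slope $v_\alpha=(c_{\alpha_1},\dots,c_{\alpha_d})$. Put
$$
f_\beta(t,x)=\prod_{i=1}^d\ \prod_{0\le j<\beta_i}(x_i-c_jt),
\qquad
\Delta(t)=\det\Big(f_\beta\big(t,\ell_\alpha(t)\big)\Big)_{\alpha,\beta\in A}.
$$

*Degree.* The $(\alpha,\beta)$ entry has degree at most $|\beta|$. Its coefficient of $t^{|\beta|}$ is $\prod_i\prod_{j<\beta_i}(c_{\alpha_i}-c_j)$, which is nonzero exactly when $\alpha_i\ge\beta_i$ for all $i$. In lexicographic order, these coefficients thus form a triangular matrix with nonzero diagonal. So $\Delta$ is a nonzero polynomial of degree $\sum_{\beta\in A}|\beta|$.

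*Roots.* At $t=a$, row $\alpha$ depends only on the point $(a,\ell_\alpha(a))\in K_a$. So at least $|A|-|K_a|$ rows agree at $t=a$ with an earlier row. Subtracting from each of them the first row with which it agrees makes it divisible by $t-a$. Hence $\Delta$ vanishes at $a$ to order at least $|A|-|K_a|$.

Summing over $a\in\mathbb F$ gives $q|A|-|K|\le\deg\Delta$, that is,
$$
|K|\ \ge\ \sum_{\beta\in A}\big(q-|\beta|\big)
=\#\{(k,\beta)\in\mathbb N\times\mathbb N^d:k+|\beta|<q\}
=\binom{q+n-1}{n}.\qquad\blacksquare
$$

## 3. Comparison with the standard proof

The Dvir–Alon–Tao proof argues by contradiction, in four steps.

1. If $K$ is small, a dimension count produces a nonzero polynomial $P$ in $n$ variables, of degree less than $q$, that vanishes on $K$.
2. By root counting on each line of $K$, the restriction of $P$ to that line is the zero polynomial.
3. Therefore the top homogeneous part of $P$ vanishes on $\mathbb F^n$.
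4. This contradicts the Schwartz–Zippel lemma, or a special case of it, which needs its own proof by induction on $n$.

Section 2 dispenses with both supporting lemmas, namely steps 1 and 4. It has no unknown polynomial, no linear system, no induction and no contradiction. Roots are counted once, with multiplicity, for one polynomial given by a formula. Apart from that, it uses only elementary properties of determinants.

The proof is also the elementary planar argument, carried over to every dimension. In the plane two lines meet at most once. So the line numbered $j$ adds at least $q-j$ new points, and $|K|\ge\sum_{j<q}(q-j)$. For $n=2$ our determinant is the Vandermonde product
$$\Delta(t)=\prod_{j<k}\big(\ell_k(t)-\ell_j(t)\big),$$
whose roots are exactly the times at which two lines meet. In higher dimensions $\Delta$ need not factor, but its degree still bounds the total overlap. The index $j$ simply becomes a multi-index $\beta$.

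The standard proof is already short, so for Theorem 1 the gain lies more in the number of ingredients than in length. For the sharp constant, treated next, the saving in length is also substantial.

**Sources of ideas.** The proof is still algebraic, and it keeps Dvir's observation that the top coefficient of a polynomial along a line depends only on the direction of the line. The $f_\beta$ are the classical Newton interpolation polynomials, homogenized. Comparing the size of an evaluation determinant with its divisibility is the principle of the determinant method of Bombieri and Pila [BP], in the form given to it by Heath-Brown [HB]. Guruswami and Kopparty [GK] bound the total drop in rank of a polynomial matrix by the degree of its determinant, in their work on subspace designs. In Section 4, the use of derivatives of growing order follows [DKSS].

## 4. The sharp constant and the maximal inequality

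**Theorem 2.** *For each $v\in\mathbb F^d$, let $L_v$ be a line of slope $v$ and let $w(v)\ge0$ be a real weight. Put $m(p)=\sum_{v:\,p\in L_v}w(v)$. Then*
$$
\sum_{p\in\mathbb F^n}m(p)^{n/(n-1)}\le(2q-1)\sum_{v\in\mathbb F^d}w(v)^{n/(n-1)}.
$$

The constant is optimal for every $q$ and $n$. Indeed, if all weights are $1$ and all lines pass through the origin, the left side is $q^{d+1}+(q-1)q^d=(2q-1)q^d$.

**Proof.** By continuity and homogeneity we may assume that the weights are positive integers. We repeat Section 2, giving the line $L_v$ a total of $w(v)$ rows.

List the elements $\mu$ of $\mathbb N^d$ in order of nondecreasing $|\mu|$. Let $B_k$ consist of the first $k$ of them, and put $\sigma(k)=\sum_{\mu\in B_k}|\mu|$. Thus $\sigma(k)$ is the least possible sum of $|\mu|$ over $k$ distinct multi-indices. There are $\binom{r+d}{d}$ multi-indices with $|\mu|\le r$, so the $k$th one has $|\mu|\sim(d!\,k)^{1/d}$. Consequently
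$$\sigma(k)\sim C\,k^{n/(n-1)}\qquad(k\to\infty)\tag{1}$$
for a constant $C=C(d)>0$.

Extend the list $c_0,\dots,c_{q-1}$ periodically by $c_{j+q}=c_j$. This defines $v_\alpha$ and $f_\beta$ for all $\alpha,\beta\in\mathbb N^d$. Let $\ell_\alpha$ be the map whose graph is $L_{v_\alpha}$, and put $\alpha'=(\lfloor\alpha_1/q\rfloor,\dots,\lfloor\alpha_d/q\rfloor)$. The map $\alpha\mapsto(v_\alpha,\alpha')$ is a bijection from $\mathbb N^d$ to $\mathbb F^d\times\mathbb N^d$. Define
$$
A=\{\alpha:\alpha'\in B_{w(v_\alpha)}\},\qquad
S=\sum_{\alpha\in A}|\alpha'|=\sum_v\sigma(w(v)).
$$
Let $y=(y_1,\dots,y_d)$ be new variables, and write $[y^\mu]$ for the coefficient of $y^\mu$. Put
$$
\Delta(t)=\det\Big([y^{\alpha'}]\,f_\beta\big(t,\ell_\alpha(t)+y\big)\Big)_{\alpha,\beta\in A}.
$$

*Degree.* The $(\alpha,\beta)$ entry has degree at most $|\beta|-|\alpha'|$, and it is zero if this number is negative. Its coefficient of $t^{|\beta|-|\alpha'|}$ is
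$$
\prod_{i=1}^d\ [y_i^{\alpha_i'}]\prod_{j<\beta_i}(y_i+c_{\alpha_i}-c_j).
$$
A factor in the inner product equals $y_i$ precisely when $j\equiv\alpha_i\pmod q$. There are exactly $\alpha_i'$ such factors if $\beta_i=\alpha_i$, and more if $\beta_i>\alpha_i$. So the displayed coefficient is nonzero if $\beta=\alpha$, and is zero if some $\beta_i>\alpha_i$. These coefficients again form a triangular matrix with nonzero diagonal. Hence $\Delta\ne0$. Since $|\alpha|\le q|\alpha'|+dq$,
$$
\deg\Delta=\sum_{\alpha\in A}\big(|\alpha|-|\alpha'|\big)\le(q-1)S+dq\sum_v w(v).\tag{2}
$$

*Roots.* Fix $a\in\mathbb F$ and put $s=t-a$. For each $z\in\mathbb F^d$, expand in powers of $x$:
$$
\big(f_\beta(t,z+x)\big)_{\beta\in A}=\sum_\mu x^\mu R_{z,\mu},\qquad R_{z,\mu}\in\mathbb F[t]^A.
$$
Say that row $\alpha$ *belongs to* $z$ if $\ell_\alpha(a)=z$. Exactly $m(a,z)$ rows belong to $z$. For such a row, $\ell_\alpha(t)+sy=z+s(v_\alpha+y)$. Substituting $x=s(v_\alpha+y)$ and taking the coefficient of $y^{\alpha'}$ therefore gives
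$$
s^{|\alpha'|}\cdot(\text{row }\alpha)=\sum_\mu\Big([y^{\alpha'}](v_\alpha+y)^\mu\Big)\,s^{|\mu|}R_{z,\mu}.
$$
The determinant of these scaled rows is $s^S\Delta$. Expand it by multilinearity. In a nonzero term, the rows belonging to the same $z$ must use distinct $\mu$, since otherwise some vector $R_{z,\mu}$ is repeated. These rows thus contribute at least $\sigma(m(a,z))$ factors of $s$. Hence
$$
\operatorname{ord}_{t=a}\Delta\ \ge\ \sum_{z\in\mathbb F^d}\sigma(m(a,z))-S.\tag{3}
$$

Summing (3) over $a$ and comparing with (2), we get
$$
\sum_p\sigma(m(p))\le(2q-1)\sum_v\sigma(w(v))+dq\sum_vw(v).
$$
Apply this to the weights $rw$ for a positive integer $r$, divide by $Cr^{n/(n-1)}$, and let $r\to\infty$. The last term tends to zero, and (1) gives the theorem. $\blacksquare$

For $g:\mathbb F^n\to\mathbb C$ and a direction $u$, let $g^*(u)$ be the maximum of $\sum_{p\in L}|g(p)|$ over all lines $L$ in direction $u$. Let $\mathbb E_u$ denote the average over all directions.

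**Corollary 3.** *Every $g:\mathbb F^n\to\mathbb C$ satisfies*
$$\mathbb E_u\,g^*(u)^n\le(2-1/q)^{n-1}\sum_p|g(p)|^n.$$
*In particular, every Kakeya set satisfies $|K|\ge(2-1/q)^{-(n-1)}q^n$.*

**Proof.** Choose $L_v$ attaining $g^*(1,v)$. Put $w(v)=g^*(1,v)^{n-1}$ and $G=\sum_vg^*(1,v)^n$. Hölder's inequality and Theorem 2 give
$$
G=\sum_p|g(p)|\,m(p)\le\Big(\sum_p|g(p)|^n\Big)^{1/n}\big((2q-1)G\big)^{(n-1)/n}.
$$
Hence $G\le(2q-1)^{n-1}\sum_p|g(p)|^n$. Apply this to $g\circ T$ and average over $T\in GL_n(\mathbb F)$. The right side is unchanged. The left side becomes $q^{n-1}\mathbb E_u\,g^*(u)^n$, because $GL_n(\mathbb F)$ acts transitively on directions. For the last assertion take $g=\mathbf 1_K$, so that $g^*\equiv q$. $\blacksquare$

The bound on $|K|$ is the theorem of Bukh and Chao [BC]. The maximal inequality improves the one proved in [Dh] by a factor of $2-1/q$. Dhar anticipated this improvement: he notes in a footnote, without giving details, that his argument can be combined with that of [BC].

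## 5. Sets containing parts of lines

Following [D], call $K\subseteq\mathbb F^n$ a *$(\delta,\gamma)$-Kakeya set* if, for at least $\delta q^n$ vectors $u\in\mathbb F^n$, some line in direction $u$ meets $K$ in at least $\gamma q$ points. Put $h=\lfloor q\min(\delta,\gamma)\rfloor$. Theorem 2 of [D] states that $|K|\ge\binom{h+n-3}{n-1}$, which has content only for $h\ge2$. Dvir remarks that the Alon–Tao argument improves this bound. The determinant does too.

**Proposition 4.** *If $h\ge2$, then every $(\delta,\gamma)$-Kakeya set satisfies $|K|\ge\binom{h+n-1}{n}$.*

**Proof.** The available slopes need not form a grid, so we first recover the triangular pattern.

*Claim.* Let $k,d\in\mathbb N$ and let $V\subseteq\mathbb F^d$ satisfy $|V|>kq^{d-1}$. Then there are points $v_\alpha\in V$ and polynomials $g_\alpha$ of degree $|\alpha|$, indexed by the $\alpha\in\mathbb N^d$ with $|\alpha|\le k$, such that $g_\alpha(v_\alpha)\ne0$, and $g_\beta(v_\alpha)=0$ whenever $\alpha$ precedes $\beta$ lexicographically.

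We use induction on $d$. For $d=0$, take the single point of $V$ and the polynomial $1$. For $d\ge1$, note that $k<q$. List $\mathbb F$ so that the slices $V_j=\{z:(c_j,z)\in V\}$ have nonincreasing sizes. Then $|V|\le jq^{d-1}+q|V_j|$, so $|V_j|>(k-j)q^{d-2}$. For each $j\le k$, induction supplies points $v^{(j)}_\mu\in V_j$ and polynomials $g^{(j)}_\mu$ for $|\mu|\le k-j$. The claim follows on putting
$$
v_{(j,\mu)}=\big(c_j,v^{(j)}_\mu\big),\qquad
g_{(j,\mu)}(x)=g^{(j)}_\mu(x_2,\dots,x_d)\prod_{i<j}(x_1-c_i).
$$

Now let $V$ be the set of slopes of lines that meet $K$ in at least $h$ points. At least $\delta q^n-q^d\ge(h-1)q^d$ of the given vectors $u$ have nonzero first coordinate, and each slope accounts for at most $q-1$ of them. So $|V|>(h-1)q^{d-1}$.

Apply the claim with $k=h-1$, and let $A=\{\alpha:|\alpha|<h\}$. For $\alpha\in A$, choose a line $\ell_\alpha$ of slope $v_\alpha$ that meets $K$ in at least $h$ points. Form $\Delta$ as in Section 2, with $f_\beta(t,x)=t^{|\beta|}g_\beta(x/t)$. The coefficient of $t^{|\beta|}$ in the $(\alpha,\beta)$ entry is $g_\beta(v_\alpha)$. So $\Delta$ is again nonzero, of degree $\sum_{\beta\in A}|\beta|$.

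Let $I_a$ be the number of $\alpha\in A$ with $(a,\ell_\alpha(a))\in K$. The corresponding rows take at most $|K_a|$ values at $t=a$, so $\Delta$ vanishes there to order at least $I_a-|K_a|$. Since $\sum_aI_a\ge h|A|$, we obtain
$$|K|\ge\sum_{\beta\in A}\big(h-|\beta|\big)=\binom{h+n-1}{n}.\qquad\blacksquare$$
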